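\documentclass[11pt,onecolumn]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A Coding Theorem for Finite-State Channels\\ with Stationary Noise and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feedback capacity is determined for every finite-alphabet channel of the form $Y_i=g(S_{i-1},X_i,Z_i)$, $S_i=f(S_{i-1},X_i,Z_i)$, where the initial state is unknown and the noise $\{Z_i\}$ is an arbitrary stationary process. For ergodic noise it equals
\[
\lim_{n\to\infty}\ \sup_{p(x^n\|y^{n-1})}\ \min_\sigma\ \frac1n I_\sigma(X^n\to Y^n),
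\]
where $\sigma$ ranges over all ways of drawing the initial state \emph{from the noise}. In general it is the essential infimum of this limit over the ergodic components. This removes both finite input memory and ergodicity from Kim's coding theorem, and it covers the finite-state channels of Permuter, Weissman, and Goldsmith. The limit is approached by stationary finite-order Markov inputs, which answers a question of Kim. Finally, the strong converse is shown to fail, already for channels $Y_i=g(X_i,Z_i)$ with ergodic noise.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Shannon~\cite{Shannon1956} proved that a memoryless channel has capacity $\max_{p(x)}I(X;Y)$ whether or not feedback is available. For channels with memory, Massey~\cite{Massey} bounded the feedback capacity by the directed information $I(X^n\to Y^n)=\sum_{i=1}^n I(X^i;Y_i|Y^{i-1})$. His bound suggests the formula
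\begin{equation}
\label{eq:kim}
\CFB=\lim_{n\to\infty}\ \sup_{p(x^n\|y^{n-1})}\frac1n I(X^n\to Y^n),
\end{equation}
where $p(x^n\|y^{n-1})=\prod_{i=1}^n p(x_i|x^{i-1},y^{i-1})$. Tatikonda and Mitter~\cite{TM} gave an information-spectrum formula for general channels, but expressions of the type \eqref{eq:kim} require structure. They have been obtained along two lines; see \cite{survey} for a recent survey.

In the first, the noise has long memory and the input does not. Kim~\cite{Kim} proved \eqref{eq:kim} for the sliding-block channel
\begin{equation}
\label{eq:sliding}
Y_i=g(X_{i-m}^i,Z_{i-m}^i),\qquad i>m,
\end{equation}
with stationary ergodic noise and blank outputs $Y_1,\dots,Y_m$. For modulo-additive channels, nonergodic and compound noise were treated by Alajaji~\cite{Alajaji} and by Loyka and Charalambous~\cite{LC}.

In the second, the input has long memory and the noise has none. For a finite-state channel $p(y_i,s_i|x_i,s_{i-1})$ in which every initial state is possible, Permuter, Weissman, and Goldsmith~\cite{PWG} proved that
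\begin{equation}
\label{eq:pwg}
\CFB=\lim_{n\to\infty}\ \max_{p(x^n\|y^{n-1})}\ \min_{s_0}\frac1n I(X^n\to Y^n|s_0).
\end{equation}
Shrader and Permuter~\cite{SP} extended this to compound finite-state channels, and Dabora and Goldsmith~\cite{DG} studied the indecomposable case. Lomnitz and Feder~\cite{LF} allow very general memory. Their result, however, is that feedback and common randomness can match the rates of repeated block codes \emph{without} feedback, and it does not identify the feedback capacity.

This paper allows both kinds of memory at once. We consider the channel
\begin{equation}
\label{eq:channel}
Y_i=g(S_{i-1},X_i,Z_i),\qquad S_i=f(S_{i-1},X_i,Z_i),\qquad i=1,2,\ldots,
\end{equation}
on finite alphabets $\cX,\cY,\cS,\cZ$. The maps $f$ and $g$ are arbitrary. The noise $\bZ=\{Z_i\}_{i=1}^\infty$ has an arbitrary stationary law $P$. With $S_i=(X_{i-m+1}^i,Z_{i-m+1}^i)$ we obtain \eqref{eq:sliding}. With i.i.d.\ noise we obtain every finite-state channel, by letting $Z_i$ be a random map from $\cS\times\cX$ to $\cS\times\cY$.

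A $(2^{NR},N)$ feedback code consists of encoding maps $X_i(W,Y^{i-1})$ and a decoding map $\hat W(Y^N)$, where the message $W$ is uniform and independent of $\bZ$. Neither terminal knows the initial state, and
\[
P_e^{(N)}=\max_{s\in\cS}\Pr\{\hat W\ne W\mid S_0=s\},
\]
where $S_0=s$ means that the machine is started at the constant $s$. The feedback capacity $\CFB$ is the supremum of the rates $R$ for which $P_e^{(N)}\to0$ is possible. Logarithms are in base 2.

Neither \eqref{eq:kim} nor \eqref{eq:pwg} survives in this setting. Let $B_0,B_1,\ldots$ be fair i.i.d.\ bits, $Z_i=(B_{i-1},B_i)$, and $S_i=S_{i-1}\oplus B_{i-1}\oplus B_i$. Let the binary input be delivered if $S_{i-1}=B_{i-1}$ and erased otherwise. Since $S_i\oplus B_i$ never changes, from either initial state the channel is noiseless forever or useless forever, with equal probability. Both formulas give $1/2$, while $\CFB=0$.

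The remedy is to let the initial state depend on the noise. An \emph{initialization} is a conditional distribution $\sigma(s_0|z^n)$. Together with $P$ and \eqref{eq:channel} it defines a causally conditioned channel $p_\sigma(y^n\|x^n)$, namely the probability that the fixed input $x^n$ produces $y^n$. Write $I_\sigma$ for information computed under this channel, and put
\begin{equation}
\label{eq:cn}
C_n(P)=\frac1n\sup_{p(x^n\|y^{n-1})}\ \min_\sigma\ I_\sigma(X^n\to Y^n).
\end{equation}
Let $\Theta$ denote the ergodic component of $\bZ$, a random stationary ergodic law that equals $P$ when $P$ is ergodic.

\begin{theorem}
\label{thm:main}
The limit $c(P)=\lim_{n\to\infty}C_n(P)$ exists for every stationary $P$, and the channel \eqref{eq:channel} satisfies
\[
\CFB=\essinf c(\Theta),\qquad c(P)=E\,c(\Theta).
\]
In particular, $\CFB=c(P)$ if and only if $c(\Theta)$ is almost surely constant, as it is when the noise is ergodic.
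\end{theorem}

For the channel \eqref{eq:sliding}, $c(P)$ is the limit in \eqref{eq:kim}; see Section~\ref{sec:sliding}. Thus Theorem~\ref{thm:main} contains Kim's theorem for finite alphabets, and it shows exactly when his formula holds for nonergodic noise.

Kim closed \cite{Kim} by asking whether stationary, or even Markov, input distributions are asymptotically optimal in \eqref{eq:kim}. Positive answers are known for special channels~\cite{CB} and, without feedback, for finite-state intersymbol interference channels~\cite{CS}. Call the input \emph{Markov of order $k$ with kernel $q$} if, for every $i\ge1$, the conditional law of $X_i$ given $S_0$, $\bZ$, and all earlier inputs and outputs is $q(\cdot|X_{i-k}^{i-1},Y_{i-k}^{i-1})$. An \emph{initial condition} is any joint law of $S_0$, the window $A_0=(X_{1-k}^0,Y_{1-k}^0)$, and $\bZ$ under which $\bZ\sim P$.

\begin{theorem}
\label{thm:markov}
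For every stationary $P$ and every $\delta>0$ there are an order $k$ and a time-invariant kernel $q$ whose Markov input satisfies
\[
\liminf_{N\to\infty}\ \inf\ \frac1N I(X^N\to Y^N)\ge c(P)-\delta,
\]
the infimum being over all initial conditions. One of these initial conditions makes $\{(S_{i-1},X_i,Y_i,Z_i)\}$ stationary.
\end{theorem}

With $A_0$ constant, such an input is admissible in \eqref{eq:cn}. So the supremum over Markov inputs of all orders is exactly $c(P)$.

It is natural to try to sharpen the converse as well. By Fano's inequality, success probability $\alpha$ on the channel \eqref{eq:sliding} with ergodic noise forces $\alpha R\le\CFB$. For memoryless channels with feedback, Kemperman and Kesten proved that it forces $R\le \CFB$; see~\cite{Wolfowitz}. Our last result shows that for ergodic noise Fano's bound cannot be improved beyond a constant factor.

\begin{theorem}
\label{thm:strong}
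For every $\alpha\in(0,1)$ there are a finite-alphabet channel $Y_i=g(X_i,Z_i)$ with stationary ergodic noise, a rate $R>0$, and $(2^{NR},N)$ feedback codes such that
\[
\CFB\le10\,\alpha R\qquad\text{and}\qquad\liminf_{N\to\infty}\bigl(1-P_e^{(N)}\bigr)\ge\alpha.
\]
In particular, the strong converse fails when $\alpha<1/10$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has two ingredients. The first is a minimax argument that turns $C_n(P)$ into a supremum of \emph{linear} functionals of $P$. It supplies one decoding metric that works against all initial states, in the spirit of the random coding theorem of Blackwell, Breiman, and Thomasian for arbitrarily varying channels~\cite{BBT}. The second is an encoder that monitors this metric through the feedback and moves down a finite list of block strategies whenever the current one underperforms. The decoder is never told which strategy is in use. Including a time offset in the list plays the role of the phase shifts of Gallager~\cite[Section 9.8]{Gallager} and Kim~\cite{Kim}. As in \cite{Kim,TM,PWG}, codewords are Shannon strategies~\cite{Shannon1958}.

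Section~\ref{sec:lemmas} gathers the lemmas. Sections~\ref{sec:main}, \ref{sec:markov}, and \ref{sec:strong} prove the three theorems in turn.

\section{Preliminaries}
\label{sec:lemmas}

\subsection{Ergodic Components}

We use the ergodic decomposition in the following form~\cite{Gray}. The random law $\Theta$ is a function of $\bZ$, and the conditional law of $\bZ$ given $\Theta$ is $\Theta$. For every $r:\cZ^n\to\mathbb R$, the averages $\frac1N\sum_{t<N}r(Z_{t+1}^{t+n})$ converge almost surely to $E_\Theta r$, the mean of $r(Z^n)$ under $\Theta$.

\begin{lemma}
\label{lem:phase}
For $r:\cZ^n\to\mathbb R$ and $0\le a<n$, the limit
\[
\bar r_a=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}r\bigl(Z_{a+ln+1}^{a+ln+n}\bigr)
\]
exists almost surely, and $\max_a\bar r_a\ge E_\Theta r$.
\end{lemma}
\begin{proof}
The limits exist by Birkhoff's theorem for the $n$-fold shift. Their average over $a$ is the limit of the sliding averages, which is $E_\Theta r$.
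\end{proof}

\subsection{Strategies and Metrics}

A \emph{strategy} of length $n$ is a finite-valued \emph{seed} $U$, independent of $(S_0,\bZ)$, together with maps $X_i=\psi_i(U,Y^{i-1})$, $i\le n$. It induces
\[
p(x^n\|y^{n-1})=\Pr\{\psi_i(U,y^{i-1})=x_i\text{ for all }i\le n\}.
\]
A feedback encoder is a strategy with seed $W$. The next lemma is standard~\cite{Kim,TM,PWG}. It does not use stationarity.

\begin{lemma}
\label{lem:seed}
Every $p(x^n\|y^{n-1})$ is induced by a strategy. For every strategy and every $\sigma$, the law of $(X^n,Y^n)$ is $p(x^n\|y^{n-1})p_\sigma(y^n\|x^n)$, and $I_\sigma(U;Y^n)=I_\sigma(X^n\to Y^n)$.
\end{lemma}
\begin{proof}
Let $U$ be a random tree whose node $y^{i-1}$ carries a label drawn from $p(\cdot|x^{i-1},y^{i-1})$, where $x^{i-1}$ are the labels of its ancestors. This induces the given distribution. For any strategy, $\Pr(Y^i=y^i|U=u)=p_\sigma(y^i\|x^i)$ with $x_j=\psi_j(u,y^{j-1})$, which gives the joint law. It also shows that the law of $Y_i$ given $(U,Y^{i-1})$ depends only on $(X^i,Y^{i-1})$. Hence $H(Y^n|U)=\sum_iH(Y_i|X^i,Y^{i-1})$, and the identity follows.
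\end{proof}

A \emph{metric} for $U$ is a real function $d(u,a)$, with $a$ in a finite set, such that $E\,2^{d(U,a)}\le1$ for every fixed $a$. The following is a form of the Donsker--Varadhan formula.

\begin{lemma}
\label{lem:dv}
For finite-valued $U$ and $A$, we have $I(U;A)=\sup_d E\,d(U,A)$, the supremum being over all metrics.
\end{lemma}
\begin{proof}
By Jensen's inequality,
\[
E\,d(U,A)-I(U;A)=E\log\frac{p(U)2^{d(U,A)}}{p(U|A)}\le\log\sum_ap(a)\sum_up(u)2^{d(u,a)}\le0.
\]
For the reverse inequality take $2^{d(u,a)}=\lambda+(1-\lambda)p(u|a)/p(u)$, with $d=0$ where $p(u)p(a)=0$, and let $\lambda\downarrow0$.
\end{proof}

\subsection{A Linear Formula for $C_n$}

A \emph{scheme} of length $n$ is a strategy together with a metric $d(u,y^n)$. Let $y^n(u,s,z^n)$ be the output when the seed is $u$, the initial state is $s$, and the noise is $z^n$. The \emph{score} of the scheme is the function
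\[
r(z^n)=\min_{s\in\cS}E\,d\bigl(U,y^n(U,s,z^n)\bigr),
\]
where the expectation is over $U$ alone. It does not depend on $P$. We shall use the following observation repeatedly.
\begin{quote}
$(*)$ Suppose a scheme is run with a fresh seed on the time block $t+1,\dots,t+n$. Given the entire noise sequence, the initial state, and all seeds used earlier, the conditional mean of its metric is at least $r(Z_{t+1}^{t+n})$.
\end{quote}
This holds because $S_t$ is determined by the conditioning, while the fresh seed is independent of it.

\begin{lemma}
\label{lem:linear}
For each $n$ there is a countable family of schemes of length $n$ such that, for every stationary $P$,
\begin{equation}
\label{eq:linear}
nC_n(P)=\sup E_P\,r,
\end{equation}
whether the supremum is taken over that family or over all schemes of length $n$. Moreover, $c(P)=\lim_nC_n(P)$ exists, equals $\sup_nC_n(P)$, lies in $[0,\log|\cY|]$, and is a measurable function of $P$.
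\end{lemma}
\begin{proof}
Fix a strategy. The initializations form a compact convex set, the metrics form a convex set, and $E_\sigma d(U,Y^n)$ is affine in each of $\sigma$ and $d$. Under these conditions Sion's minimax theorem~\cite{Sion} allows $\min$ and $\sup$ to be exchanged. With Lemma~\ref{lem:dv},
\[
\min_\sigma I_\sigma(U;Y^n)=\sup_d\min_\sigma E_\sigma d(U,Y^n)=\sup_dE_P\,r.
\]
The last step holds because $\sigma$ may pick the minimizing state separately for each $z^n$. Taking the supremum over strategies and using Lemma~\ref{lem:seed} gives \eqref{eq:linear}. The set of all scores is a subset of $\mathbb R^{\cZ^n}$, so it has a countable dense subset. This provides the countable family and shows that $C_n$ is measurable.

Now run two schemes of lengths $n$ and $n'$ in succession, with independent seeds, and add their metrics. The sum is a metric. By $(*)$, its score is at least $r(z^n)+r'(z_{n+1}^{n+n'})$. By stationarity $nC_n(P)$ is therefore superadditive. Since $0\le C_n\le\log|\cY|$, Fekete's lemma gives the remaining claims.
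\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{A Switching Scheme}

\begin{lemma}
\label{lem:switch}
Let $P$ be stationary and $\delta\in(0,1)$. For all large $N$ there is a scheme of length $N$ whose metric $D$ satisfies $D\ge-\delta N$ everywhere and
\[
\Pr\bigl\{D(U,Y^N)<N(c(\Theta)-\delta)\bigm|S_0=s\bigr\}\le\delta\qquad\text{for all }s\in\cS.
\]
\end{lemma}
\begin{proof}
Put $\epsilon=\delta/5$. We have $C_n(\Theta)\to c(\Theta)$ pointwise. So by Lemma~\ref{lem:linear} there are an $n$ and finitely many schemes of length $n$ such that, with probability at least $1-\epsilon$, one of them has
\begin{equation}
\label{eq:good}
E_\Theta r>n(c(\Theta)-\epsilon).
\end{equation}
Let $B\ge1$ bound the absolute values of their metrics.

A \emph{mode} consists of one of these schemes, an offset $a\in\{0,\dots,n-1\}$, and a \emph{target} in $\{0,\epsilon,2\epsilon,\ldots\}\cap[0,\log|\cY|]$. List all modes in order of nonincreasing target. At the end append a \emph{trivial} mode, which has a constant input, metric $0$, and target $0$. Let $K$ be the length of the list, and fix an integer $M\ge K(\log|\cY|+B)/\epsilon$.

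{\it The strategy.} Let $L+1=\lfloor N/(Mn)\rfloor$. Divide time into $M$ epochs of length $(L+1)n$, and send a fixed symbol at all times not otherwise specified. The seed $U$ consists of independent block seeds, one for each epoch, each mode, and each $l<L$. In an epoch whose mode has offset $a$ and target $R'$, the encoder waits $a$ steps and then runs the scheme of that mode on $L$ consecutive blocks. The epoch \emph{fails} if the $L$ block metrics sum to less than $LnR'$. The encoder can detect this from the feedback. It starts in the first mode, advances to the next mode after each failure, and otherwise keeps its mode. The trivial mode never fails, so fewer than $K$ epochs fail.

{\it The metric.} For $\mathbf k\in\{1,\dots,K\}^M$, let $D_{\mathbf k}(u,y^N)$ be the sum of the $ML$ block metrics computed as if epoch $e$ had been run in mode $k_e$ for each $e$. Its terms involve distinct independent seeds, so $D_{\mathbf k}$ is a metric. Hence
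\[
D=\max_{\mathbf k}D_{\mathbf k}-M\log K
\]
is a metric too. The all-trivial choice of $\mathbf k$ gives $D\ge-M\log K$, which is at least $-\delta N$ for large $N$.

{\it Analysis.} Fix $S_0=s$. Condition on a noise sequence for which \eqref{eq:good} and the conclusion of Lemma~\ref{lem:phase} hold. We single out a mode $k^*$ with target $R^*$.
\begin{itemize}
\item If $c(\Theta)<2\epsilon$, it is the trivial mode.
\item Otherwise it uses a scheme satisfying \eqref{eq:good}, an offset maximizing $\bar r_a$, and the largest target $R^*\le c(\Theta)-2\epsilon$. Then $\bar r_a>n(R^*+\epsilon)$.
\end{itemize}
In both cases $R^*>c(\Theta)-3\epsilon$.

Consider the second case. The number $M$ is fixed and epochs begin at multiples of $n$. So as $N\to\infty$, the average of $r$ over the $L$ blocks of offset $a$ in each epoch tends to $\bar r_a$. For large $N$ all these averages exceed $n(R^*+\epsilon)$. By $(*)$ and Azuma's inequality, an epoch run in mode $k^*$ then fails with probability at most $\exp(-Ln^2\epsilon^2/(8B^2))$, whatever happened before it.

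Thus in either case, with conditional probability tending to one, mode $k^*$ never fails. On that event the encoder never passes $k^*$, so every mode it uses has target at least $R^*$. Evaluating $D$ at the sequence of modes actually used gives
\[
D\ge(M-K)LnR^*-KLB-M\log K\ge MLnR^*-\epsilon N-M\log K.
\]
Since $MLn/N\to1$, the right side is at least $N(c(\Theta)-5\epsilon)$ for large $N$. By dominated convergence over the noise, the exceptional probability is at most $\epsilon+o(1)$.
\end{proof}

\subsection{Achievability}

Let $0<R<\essinf c(\Theta)$, and take $\delta>0$ so small that $R+2\delta\le\essinf c(\Theta)$. Use the scheme of Lemma~\ref{lem:switch}.

{\it Codebook generation and encoding.} Draw independent copies $U(w)$ of the seed, one for each of the $2^{NR}$ messages. Message $w$ is sent by running the strategy with seed $U(w)$.

{\it Decoding.} The receiver outputs $\hat w$ if it is the only message with $D(U(\hat w),Y^N)\ge N(R+\delta)$. In every other case it declares an error.

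{\it Analysis of the probability of error.} Fix the initial state. By Lemma~\ref{lem:switch}, the true message misses the threshold with probability at most $\delta$. Every other seed is independent of $Y^N$. By Markov's inequality applied to $2^D$, it reaches the threshold with probability at most $2^{-N(R+\delta)}$. Summing over the initial states and choosing the best codebook, we obtain a deterministic code with
\[
P_e^{(N)}\le|\cS|\,(\delta+2^{-N\delta})
\]
for all large $N$. As $\delta$ is arbitrarily small, $R$ is achievable.

\subsection{Converse}

Take codes of rate $R$ with $P_e^{(N)}\to0$. For a noise law $\theta$, let $e_N(\theta)$ be the sum over $s\in\cS$ of the error probabilities from the initial state $s$. Since $\sigma(s|z^N)\le1$, the error probability under $\theta$ and \emph{any} initialization is at most $e_N(\theta)$. Fano's inequality and Lemmas~\ref{lem:seed} and~\ref{lem:linear}, all applied under $\theta$, give
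\[
NR\,(1-e_N(\theta))-1\le\min_\sigma I_\sigma(W;Y^N)\le NC_N(\theta)\le Nc(\theta).
\]
Now $E\,e_N(\Theta)\le|\cS|P_e^{(N)}\to0$, so $e_N(\Theta)\to0$ almost surely along a subsequence. Hence $R\le c(\Theta)$ almost surely, and $\CFB=\essinf c(\Theta)$.

\subsection{The Identity $c(P)=E\,c(\Theta)$}

Every score of length $n$ satisfies $E_Pr=E[E_\Theta r]\le nE\,c(\Theta)$. So $c(P)\le E\,c(\Theta)$ by \eqref{eq:linear}.

For the reverse inequality, use the scheme of Lemma~\ref{lem:switch}. Under any initialization, the exceptional event of that lemma has probability at most $|\cS|\delta$. On that event we still have $D/N\ge-\delta\ge c(\Theta)-\delta-\log|\cY|$. By Lemmas~\ref{lem:seed} and~\ref{lem:dv},
\[
c(P)\ge C_N(P)\ge\min_\sigma\frac1NE_\sigma D\ge E\,c(\Theta)-\delta-|\cS|\,\delta\log|\cY|.
\]
Letting $\delta\to0$ completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The Sliding-Block Case}
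\label{sec:sliding}

Write the channel \eqref{eq:sliding} in the form \eqref{eq:channel}. The two versions differ only in their first $m$ outputs. Let $J_n=\sup I(X^n\to Y^n)$ for the version in which these are blank.

A strategy that ignores the first $m$ outputs produces the same $Y_{m+1}^n$ under every $\sigma$. Hence $J_n\le nC_n(P)$. Conversely, a strategy may be preceded by $m$ fixed symbols. It then starts from a state that is a function of the noise, so $nC_n(P)\le J_{n+m}$. Therefore $c(P)=\lim J_n/n$, which is the right side of \eqref{eq:kim}.

The same two conversions apply to codes, and the second multiplies the error probability by at most $|\cS|$. So the two versions also have the same feedback capacity.

\section{Proof of Theorem~\ref{thm:markov}}
\label{sec:markov}

We may assume that $\cX$ contains two symbols, $0$ and $1$. By Lemma~\ref{lem:linear}, we can choose a scheme of some length $n$, with metric $d$ and score $r$, and an integer $L$, such that
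\begin{equation}
\label{eq:frame}
\frac{L}{\mu}E_Pr\ge c(P)-\delta,\qquad\text{where }F=L(n+1)\text{ and }\mu=F+n+3.
\end{equation}
Let $p(x_b|x^{b-1},y^{b-1})$, $b\le n$, be the conditional distributions induced by its strategy, extended arbitrarily to histories of probability zero.

{\it The kernel.} Call the input word $0^{n+1}1$ a \emph{marker}. At time $i$ the encoder acts as follows.
\begin{enumerate}
\item Suppose the latest marker ended at a time $t\ge i-F$. Write $i-t=l(n+1)+b$ with $1\le b\le n+1$. If $b\le n$, draw $X_i$ from $p(\cdot|X_{i-b+1}^{i-1},Y_{i-b+1}^{i-1})$. If $b=n+1$, send $1$.
\item Otherwise send $0$, unless the last $n+1$ inputs are all $0$. In that case send a fair random bit.
\end{enumerate}
This is a time-invariant kernel of order $k=F+n+1$.

After a marker, the encoder sends $L$ blocks of the scheme, each followed by a $1$. No marker can end during these $F$ steps, because every $(n+1)$st input is a $1$. The encoder then sends $n+1$ zeros and tosses coins until a $1$ completes the next marker.

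Let $t_1$ be the first positive time at which a marker ends. From $t_1$ on, markers form a renewal process that is independent of $(t_1,\bZ)$. Its spacings are distributed as $F+n+1+G$, where $\Pr(G=j)=2^{-j}$ for $j\ge1$. They are aperiodic and have mean $\mu$. Also, $t_1$ is stochastically dominated by $F+n+1+G$ under every initial condition, since rule 2 applies at all times in $(F,t_1]$.

From now on we count only the blocks that follow $t_1$. Let $\varphi(t)$ be the probability that one of them begins immediately after time $t_1+t$, with $\varphi(t)=0$ for $t<0$. The renewal theorem~\cite[Chapter XIII]{Feller} gives $\varphi(t)\to L/\mu$. Hence
\begin{equation}
\label{eq:renewal}
E\bigl|\varphi(t-t_1)-L/\mu\bigr|\to0\qquad(t\to\infty),
\end{equation}
uniformly over the initial conditions.

{\it The directed information.} Fix $N$. We generate the input from independent seeds $V$ and $U=(U_1,\dots,U_N)$, which are independent of $(S_0,A_0,\bZ)$. One part of $V$ drives the encoder up to time $t_1$, and an independent part supplies the later coin tosses. The seed $U_t$ drives the block that begins immediately after time $t$, if there is one.

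The set $\mathcal T$ of such times $t\le N-n$ is a function of $(V,A_0,Y^N)$. Therefore
\[
D=\sum_{t\in\mathcal T}d(U_t,Y_{t+1}^{t+n})
\]
is a metric for $U$ whose second argument is $(V,A_0,Y^N)$. Lemma~\ref{lem:seed}, applied conditionally on $A_0$, and Lemma~\ref{lem:dv} give
\[
I(X^N\to Y^N|A_0)=I(U,V;Y^N|A_0)\ge I(U;V,A_0,Y^N)\ge E\,D.
\]
The seed $U_t$ is independent of $(\bZ,S_t,1_{\{t\in\mathcal T\}})$. So, as in $(*)$,
\[
E\,D\ge\sum_{t=1}^{N-n}E\bigl[\varphi(t-t_1)\,r(Z_{t+1}^{t+n})\bigr]=N\frac L\mu E_Pr-o(N).
\]
The error term is uniform over the initial conditions by \eqref{eq:renewal}.

It remains to remove the conditioning. We have $H(Y^N)\ge H(Y^N|A_0)$ and $\sum_iI(Y_i;A_0|X^i,Y^{i-1})\le H(A_0)$. As in \cite{PWG}, these give
\[
I(X^N\to Y^N)\ge I(X^N\to Y^N|A_0)-k\log(|\cX||\cY|).
\]
The inequality of the theorem now follows from \eqref{eq:frame}.

{\it Stationarity.} The triples $\bigl(S_t,(X_{t-k+1}^t,Y_{t-k+1}^t),Z_{t+1}^\infty\bigr)$ form a time-homogeneous Markov chain on a compact space, with a weakly continuous transition kernel. Any weak limit point of the Ces\`aro averages of their laws is invariant and has noise marginal $P$. Taking it as the initial condition makes the joint process stationary. \qed

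\section{Proof of Theorem~\ref{thm:strong}}
\label{sec:strong}

The noise will offer lotteries on all time scales. A transmitter that collects tokens throughout one block can stake them for a chance $\alpha$ of winning the key to the next block. A token can be staked only once, so the mean rate is of order $\alpha$. A single large bet, however, wins a constant rate with probability $\alpha$.

The lock used below is modeled on Maurer's randomized cipher~\cite{Maurer}. The recursive construction is of cutting-and-stacking type~\cite{Shields}.

\subsection{The Channel}

Let $b$ and $Q$ be large integers, to be chosen in this order, and put $\ell_j=2(b+j)$. An input consists of a \emph{selector} bit, a \emph{guess} in $\{0,1\}^{\ell_0}$, and a \emph{payload} from a set of $Q$ symbols. The output alphabet is the disjoint union of the payload set and $\{0,1,\mathsf a,\mathsf b,\mathsf e\}$. There are three disjoint kinds of noise symbols.
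\begin{itemize}
\item A \emph{public} symbol lies in $\{0,1,\mathsf a,\mathsf b\}$. The output is that symbol.
\item A \emph{probe} is a pair of bits $(\xi^0,\xi^1)$. The output is $\xi^x$, where $x$ is the selector.
\item A \emph{data} symbol is a word in $\{0,1\}^{\ell_0}$. If the guess equals this word, we speak of a \emph{hit}, and the output is the payload. Otherwise the output is $\mathsf e$.
\end{itemize}

A \emph{lock} with password $\omega\in\{0,1\}^\ell$ and content $\chi\in\{0,1\}^h$ is the following random noise word. First come $h$ rows of $\ell$ probes $(\xi^0_{a,t},\xi^1_{a,t})$, all of whose bits are fresh fair bits. Then come the $h$ public bits
\[
\chi_a\oplus\bigoplus_{t=1}^\ell\xi_{a,t}^{\omega_t},\qquad a=1,\dots,h.
\]
A \emph{double lock} has a second content $\chi'\in\{0,1\}^h$, and appends the $h$ public bits $\chi'_a\oplus\bigoplus_t\xi_{a,t}^{1-\omega_t}$. Reading row $a$ with the selector word $\omega$ reveals $\chi_a$. Reading it with the complement of $\omega$ reveals $\chi'_a$. We call these the \emph{correct} words for $\chi_a$ and $\chi'_a$, respectively.

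We next define random noise words called \emph{blocks}. A block $B$ of level $j$ has a \emph{key} $\kappa_B$ and a \emph{token} $\tau_B$, both in $\{0,1\}^{\ell_j}$. If $j\ge1$, it also has a \emph{voucher} $\tau'_B\in\{0,1\}^{\ell_{j-1}}$ and a coin $\gamma_B\in\{0,1\}$ with $\Pr(\gamma_B=1)=\alpha$. Keys, tokens, and vouchers are called \emph{secrets} and are uniformly distributed. All secrets, coins, and probe bits are mutually independent.

A block of level $0$ is the data symbol $\kappa_B$ followed by $\tau_B$ written in public bits. A block of level $j\ge1$ has two children $B_1,B_2$ of level $j-1$, and is the concatenation of
\begin{enumerate}
\item[(i)] the public label $\mathsf a\,\mathsf b^j\,\mathsf a$;
\item[(ii)] a lock with password $\kappa_B$ and content $(\kappa_{B_1},\kappa_{B_2})$;
\item[(iii)] the block $B_1$;
\item[(iv)] a double lock with password $\tau_{B_1}$, whose first content is $\kappa_{B_2}$ if $\gamma_B=1$ and the zero word otherwise, and whose second content is $\tau'_B$;
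\item[(v)] the block $B_2$;
\item[(vi)] a lock with password $\tau'_B\oplus\tau_{B_2}$ and content $\tau_B$.
\end{enumerate}

A block of level $j$ contains $2^j$ data symbols. Its length $N_j$ is deterministic and satisfies $2N_{j-1}<N_j\le2N_{j-1}+O(\ell_j^2)$. Hence $2^j/N_j$ decreases to some $\rho>0$ that does not depend on $Q$. Put $\eta_j=1-\rho N_j/2^j$, so that $\eta_j\to0$.

Let $P_J$ be the stationary law obtained by concatenating independent blocks of level $J$ and applying a uniform shift in $\{0,\dots,N_J-1\}$. Fix $j\le J$. Given the shift, the blocks of level $j$ occupy fixed positions and are i.i.d. Any given time lies in one of them with probability $2^{J-j}N_j/N_J\ge1-\eta_j$. The noise law $P$ is any weak limit point of $P_J$ as $J\to\infty$.

\begin{lemma}
\label{lem:erg}
$P$ is stationary and ergodic.
\end{lemma}
\begin{proof}
Stationarity passes to the limit. Fix a noise word of length $w$. Let $\phi_N$ be the fraction of times in $[1,N]$ at which it begins. Let $N_jm_j$ be its expected number of occurrences inside a block of level $j$.

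Under $P_J$ with $J\ge j$, let $M$ be the number of level-$j$ blocks contained in $[1,N]$. Then $E(N-MN_j)\le N\eta_j+2N_j$. Apart from at most $N-MN_j+Mw$ occurrences, $N\phi_N$ is the sum of the counts inside these blocks. Given the shift, that sum has mean $MN_jm_j$ and variance at most $NN_j$. Hence
\[
E|\phi_N-m_j|\le2\eta_j+\frac{4N_j}N+\frac w{N_j}+\sqrt{\frac{N_j}N}.
\]
This bound passes to $P$. Letting $N\to\infty$ and then $j\to\infty$ shows that the limiting frequency of every word is almost surely constant.
\end{proof}

\subsection{An Upper Bound on the Capacity}

\begin{lemma}
\label{lem:hits}
There is a $b$ such that the following holds for every $J$ and $Q$. When the noise is a single block of level $J$, every randomized feedback encoder makes at most $1.1\,\alpha\,2^J$ hits in expectation.
\end{lemma}
\begin{proof}
We give the encoder extra information, which can only help it. Just after the last probe of each lock, we \emph{disclose} the secrets that form its password, and in (iv) also the coin. Just after each data symbol, we disclose that symbol.

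A bit of a secret is \emph{exposed} if it is displayed publicly at level $0$, or if a row that carries it is read with the correct word. In (iv), the rows carry $\kappa_{B_2}$ only when $\gamma_B=1$. Every secret is used at most once in a password or as a data symbol, and all its chances of exposure precede that use.

We claim that at all times, given everything the encoder has seen, the secret bits that are neither exposed nor disclosed are i.i.d.\ and fair. The claim follows by induction on time from three facts.
\begin{itemize}
\item Probe outputs are independent of all secrets and coins.
\item The output at a data symbol depends only on the input and on the key that is then disclosed.
\item Consider a public bit of a lock whose row was not read with the correct word for that bit. It contains an unread probe bit that enters no other public bit, so it is a fresh fair bit.
\end{itemize}

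Call a secret \emph{compromised} if more than half of its bits get exposed. Call a password \emph{safe} if it is an uncompromised secret or, in (vi), if at least one of its two summands is uncompromised. A safe password of length $\ell$ has at least $\ell/2$ bits that are i.i.d.\ and fair given the encoder's view, and they remain so until all rows have been read. So a given row is read with a given correct word with probability at most $2^{-\ell/2}$.

Say that a lock is \emph{picked} if its password is safe and yet some row is read with a correct word. By the union bound, each of the locks (ii), (iv), and (vi) of a level-$j$ block is picked with probability at most
\[
\beta_j=2\ell_j2^{-\ell_{j-1}/2}.
\]
Put $\beta=\sum_{j\ge1}\beta_j$. Then $\beta\to0$ as $b\to\infty$.

Let $K_B$ and $T_B$ be the events that $\kappa_B$ and $\tau_B$ are compromised. Let $G_B$ be the event that more than half of the rows of (iv) are read with $\tau_{B_1}$. Let $G'_B$ be the same event for the complement of $\tau_{B_1}$, that is, the event that $\tau'_B$ is compromised. The events $G_B$ and $G'_B$ are disjoint. The coin $\gamma_B$ is independent of $G_B$, because it affects nothing before the end of those rows. For $B$ of level $j\ge1$ we obtain
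\begin{align*}
\Pr(G_B)+\Pr(G'_B)&\le\Pr(T_{B_1})+\beta_j,\\
\Pr(T_B)&\le\min\{\Pr(G'_B),\Pr(T_{B_2})\}+\beta_j,\\
\Pr(K_{B_1})&\le\Pr(K_B)+\beta_j,\\
\Pr(K_{B_2})&\le\Pr(K_B)+\beta_j+\alpha\Pr(G_B).
\end{align*}
To see the last line, suppose that $K_B$ fails and (ii) is not picked. Then bits of $\kappa_{B_2}$ can be exposed only in (iv), so $K_{B_2}$ requires both $G_B$ and $\gamma_B=1$.

Let $\bar k_j,\bar t_j,\bar g_j$ be the averages of $\Pr(K_B),\Pr(T_B),\Pr(G_B)$ over the blocks of level $j$. Bounding the minimum by the mean, we get
\[
\bar t_j\le\bar t_{j-1}-\tfrac12\bar g_j+\tfrac32\beta_j,\qquad
\bar k_{j-1}\le\bar k_j+\beta_j+\tfrac\alpha2\bar g_j.
\]
Since $\bar t_0=1$ and $\bar t_J\ge0$, the first recursion gives $\frac12\sum_j\bar g_j\le1+\frac32\beta$. Since $\bar k_J=0$, the second then gives $\bar k_0\le\alpha+\frac52\beta$.

A data symbol whose key is uncompromised is hit with probability at most $2^{-\ell_0/2}=2^{-b}$. So the expected fraction of data symbols that are hit is at most $\alpha+\frac52\beta+2^{-b}$. For large $b$ this is at most $1.1\,\alpha$.
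\end{proof}

Fix this $b$, and consider any encoder of length $N$ with a uniform message. Split the length-$N$ windows inside a block of level $J$ into $N$ classes according to their starting time modulo $N$. The windows in one class are disjoint. Running the encoder afresh in each of them is a single randomized encoder for the block, to which Lemma~\ref{lem:hits} applies. Under $P_J$, the window $[1,N]$ crosses a block boundary with probability at most $N/N_J$. So the expected number of hits in $[1,N]$ is at most
\[
\frac{N\cdot1.1\,\alpha\,2^J+N^2}{N_J}.
\]
Under $P$ it is therefore at most $1.1\,\alpha\rho N$.

Each output is either a payload, which means a hit, or one of five other symbols. Hence $H(Y^N)\le N\log6+1.1\,\alpha\rho N\log Q$. Put $R=\frac\rho8\log Q$, and choose $Q$ so large that $\log6\le1.2\,\alpha R$. Fano's inequality now gives
\[
\CFB\le\log6+8.8\,\alpha R\le10\,\alpha R.
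\]

\subsection{Codes of Rate $R$}

Two facts follow by induction on the level.
\begin{enumerate}
\item[(a)] An encoder that follows a block from its start can learn its token. It learns $\tau_{B_1}$, reads $\tau'_B$ from (iv), learns $\tau_{B_2}$, and opens (vi).
\item[(b)] An encoder that knows the key of a block at its start can hit all its data symbols. It opens (ii) and applies the same procedure to both children.
\end{enumerate}

For large $N$, let $j$ be the largest level with $N_j\le N/2$. Then $2^{j+1}\ge\rho N_{j+1}>\rho N/2$, and so $Q^{2^{j-1}}\ge2^{NR}$. A message can thus be written as $2^{j-1}$ payloads.

{\it Encoding.} The transmitter waits for the first complete label $\mathsf a\,\mathsf b^j\,\mathsf a$, which opens a block $B$. It learns $\tau_{B_1}$ by (a) and reads the first content of (iv). Treating the result as $\kappa_{B_2}$, it follows (b) and sends the payloads at the data symbols of $B_2$.

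{\it Decoding.} The receiver finds the same label and reads the outputs at the data symbols of $B_2$.

{\it Analysis of the probability of error.} Decoding is correct if $B$ ends by time $N$ and $\gamma_B=1$. Under $P_J$ with $J\ge j$, the time $\lceil N/2\rceil$ lies in a block of level $j$ with probability at least $1-\eta_j$. That block is then contained in $[1,N]$, and hence so is $B$. Given the shift, $\gamma_B=1$ with probability $\alpha$. So the success probability is at least $\alpha(1-\eta_j)$. It depends only on the law of $Z^N$, so the bound also holds under $P$. Since $j\to\infty$ as $N\to\infty$, Theorem~\ref{thm:strong} follows. \qed

\section{Concluding Remarks}
\label{sec:conc}

Once the initial state is allowed to depend on the noise, one directed information formula covers sliding-block channels, finite-state channels, and their combinations. Feedback then lets the transmitter adapt to the ergodic component. For mixtures of memoryless channels, the essential infimum in Theorem~\ref{thm:main} is the counterpart of the compound feedback capacity $\inf_\theta C_\theta$ of \cite{Wolfowitz,SP}. It was observed in \cite{SP} that this expression can fail for compound channels with memory. There is no conflict, since the error probability there must vanish uniformly over the family, whereas ours is averaged over $\Theta$.

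Several questions are not settled here. We have used finite alphabets throughout, as do the proofs in \cite{Kim}, and we have not pursued the extension by quantization indicated there. If the terminals know the initial state of a machine that cannot be reset, the capacity may exceed the value in Theorem~\ref{thm:main}. Theorem~\ref{thm:markov} gives no bound on the Markov order needed for a given accuracy, and it does not assert that a single order attains the supremum. Finally, in view of Theorem~\ref{thm:strong}, it would be interesting to identify the ergodic noise processes for which the strong converse holds with feedback.

\end{document}
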